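\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\ran}{ran}

\title[Inverse problems with hidden branches]{Uniqueness and stability in semilinear inverse problems with hidden branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse boundary value problem for $\Delta u+a(x,u)=0$ when the Dirichlet problem has several solutions and each experiment returns the response of one of them, chosen by an unknown rule. We show that these data, for inputs in any nonmeager set, determine $a$ up to the natural gauge near generic observed solutions, and everywhere if $a$ is analytic in $u$. Nothing is assumed about the number of solutions, their nondegeneracy or the rule. In dimensions $n\ge3$ we also let the equation change between experiments within a finite-parameter class. For a fixed polynomial nonlinearity in these dimensions we prove a logarithmic stability estimate that is uniform across folds and bifurcations. The proofs combine linearization at an unknown solution with the Sard--Smale theorem and a pigeonhole principle for holomorphic maps. Along the way we show that for $n\ge3$ the difference of the Dirichlet-to-Neumann maps of two distinct potentials has infinite rank.
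\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
This article concerns semilinear elliptic equations whose Dirichlet problem has more than one solution. Such equations describe steady states in phase separation, combustion and chemical kinetics. The state that is observed can depend on the loading history or on noise, so repeating an experiment need not reproduce its result.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outer unit normal $\nu$. We consider
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\Delta u+a(x,u)=0 &&\text{in }\Omega,\\
&u=g &&\text{on }\pO.
\end{aligned}
\right.
\end{equation}
A source is included as $-a(x,0)$. Two standard examples are the Allen--Cahn nonlinearity $a(x,s)=\gamma(x)(s-s^3)$ and the Gelfand nonlinearity $a(x,s)=\gamma(x)e^s$. We impose no monotonicity on $a$ and no smallness on $g$, so \eqref{eq} may have no solution, several, or infinitely many.

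Following Ren \cite[Section 2.2]{Ren}, we speak of \emph{hidden-branch data} when, for each input $g$, we see $\partial_\nu u$ for one solution $u$ and are not told which. The rule that selects $u$ is arbitrary. It may depend on $a$ and need not be continuous or measurable in $g$. In particular the data cannot be differentiated with respect to $g$.

\textbf{Inverse Problem}: Do hidden-branch data determine $a$ up to the natural gauge, and is the determination stable?

We need some notation. Fix $p>n$ and set
\[
X=C^2(\pO),\qquad \Xt=W^{2-1/p,p}(\pO),\qquad Y=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega).
\]
These spaces are separable, and the embeddings $X\subset\Xt$ and $W^{2,p}(\Omega)\subset C^1(\Ob)$ are compact. Functions are real valued unless we say otherwise, and $\|\cdot\|_\Lip$ is the sum of the supremum norm and the Lipschitz constant.

A function $a(x,s)$ is \emph{admissible} if it is smooth in $s$ and each $\partial_s^ka$, $k\ge0$, is locally Lipschitz on $\Ob\times\R$. For $g\in\Xt$, let $\mathcal S(a,g)$ be the set of solutions of \eqref{eq} in $W^{2,p}(\Omega)$. The energy of a solution is
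\[
J_a(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\int_0^{u(x)}a(x,s)\,ds\Big)dx .
\]
We say that $u_1\in\mathcal S(a_1,g)$ and $u_2\in\mathcal S(a_2,g)$ \emph{match} if $\partial_\nu u_1=\partial_\nu u_2$ or $J_{a_1}(u_1)=J_{a_2}(u_2)$. The second alternative models an experiment that returns a single number.

The nonlinearities $a_1,a_2$ are \emph{gauge equivalent} if there is $\psi\in Y$ with $\partial_\nu\psi=0$ such that
\begin{equation}\label{gauge}
a_2(x,s+\psi(x))=a_1(x,s)-\Delta\psi(x)
\end{equation}
for all $(x,s)$. Then $u\mapsto u+\psi$ maps $\mathcal S(a_1,g)$ onto $\mathcal S(a_2,g)$ and preserves Cauchy data.

Finally, a \emph{family} is a collection of admissible functions $a(x,s;\theta)$, where $\theta$ ranges over an open set $\Theta\subset\R^d$, $d\ge0$, such that all $\partial_s^ka$ and $\partial_\theta\partial_s^ka$ are continuous on $\Ob\times\R\times\Theta$. A \emph{finite-parameter class} is a countable union of families. The polynomials in $(x,s)$ of all degrees form such a class.

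\subsection{Main results}
Our first theorem says that a match at one generic input forces the gauge relation, whichever solutions were selected.

\begin{theorem}\label{thm1}
Let $n\ge2$ and let $a_1,a_2$ be admissible. There is a meager set $\mathcal E\subset X$ with the following property. If $g\in X\setminus\mathcal E$ and $u_j\in\mathcal S(a_j,g)$, $j=1,2$, match, then $\psi=u_2-u_1$ has zero Cauchy data, and there is $\varepsilon>0$ such that \eqref{gauge} holds for all $x\in\Ob$ and $|s-u_1(x)|\le\varepsilon$.
\end{theorem}

For smooth $a$ the conclusion has to be local, because changing $a$ away from the graphs of the observed solutions does not affect them. For analytic $a$ it is global.

\begin{corollary}\label{cor}
Let $n\ge2$ and let $a_1,a_2$ be admissible and real analytic in $s$. Suppose that for each $g$ in a set $\mathcal G\subset X$ there are matching solutions $u_j^g\in\mathcal S(a_j,g)$, and that one of the following holds:
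\begin{enumerate}
\item[(i)] $\mathcal G$ is not meager;
\item[(ii)] $\mathcal G$ is dense in a nonempty open subset of $X$, and $\sup_{g,j}\|u_j^g\|_{L^\infty}<\infty$.
\end{enumerate}
Then $a_1$ and $a_2$ are gauge equivalent. If also $a_1(\cdot,0)=a_2(\cdot,0)$, then $a_1=a_2$.
\end{corollary}

Case (ii) covers hysteresis. Since $X$ is separable, a single continuous loading path $[0,\infty)\ni t\mapsto g(t)$ can be dense in a ball, and the state may jump along it in any way. For the Allen--Cahn equation with $\gamma\ge0$ the bound in (ii) is then automatic, since $|u|\le\max(1,\|g\|_{L^\infty})$ by the maximum principle.

In the next theorem the hidden state is no longer a discrete label. The equation itself may change from one experiment to the next.

\begin{theorem}\label{thm2}
Let $n\ge3$ and let $\mathcal A$ be a finite-parameter class. There is a set $\mathcal E\subset X$, which is meager and is null for every Gaussian measure on $X$ with full support, with the following property. If $g\in X\setminus\mathcal E$, $a_j\in\mathcal A$, $u_j\in\mathcal S(a_j,g)$ and $\partial_\nu u_1=\partial_\nu u_2$, then
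\begin{equation}\label{jets}
\partial_s^ka_1(x,u_1(x))=\partial_s^ka_2(x,u_2(x))\qquad\text{for all }x\in\Ob,\ k\ge1 .
\end{equation}
If $a_1,a_2$ are real analytic in $s$, they are gauge equivalent with $\psi=u_2-u_1$.
\end{theorem}

The set $\mathcal E$ depends only on $\mathcal A$. Thus one random input almost surely identifies a member of an analytic finite-parameter class up to gauge, however many parameters it has and whichever branch is observed.

The theorem also applies to unknowns that are not finite-dimensional. Let $\gamma_1,\gamma_2$ be arbitrary Lipschitz functions, and let $\mathcal A$ consist of all $\gamma_j(x)(s-s^3)-F(x)$ with $F$ a polynomial. Suppose that the two media give the same Neumann data on a nonmeager set of inputs, each experiment having its own unknown sources $F_1,F_2$. Then \eqref{jets} with $k=3$ gives $\gamma_1=\gamma_2$. If this coefficient has no zeros, the case $k=2$ gives $u_1=u_2$, and hence $F_1=F_2$, in each of these experiments with $g\notin\mathcal E$. Some restriction on the sources is needed, since with an arbitrary source every function is a solution.

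Our last theorem gives stability. For $m\ge1$ and $M>0$, let $\mathcal P$ be the set of nonlinearities $\sum_{k=0}^m\gamma_k(x)s^k$ with $\|\gamma_k\|_\Lip\le M$.

\begin{theorem}\label{thm3}
Let $n\ge3$, $g_0\in X$ and $r>0$. There are $C,\kappa>0$ and $\delta_0\in(0,1)$, depending only on $\Omega,p,m,M,g_0,r$, such that the following holds for all $a_1,a_2\in\mathcal P$ and $0<\delta<\delta_0$. Suppose that for every $g\in X$ with $\|g-g_0\|_X\le r$ there are $g_j\in\Xt$ and $u_j\in\mathcal S(a_j,g_j)$, $j=1,2$, with
\begin{equation}\label{hyp}
\|u_j\|_{L^\infty}\le M,\qquad \|g_j-g\|_{\Xt}\le\delta,\qquad \|\partial_\nu u_1-\partial_\nu u_2\|_{L^1(\pO)}\le\delta .
\end{equation}
Then there is $\psi\in Y$ with $\|\psi\|_{W^{2,p}}\le C$ and $\|\partial_\nu\psi\|_{L^1(\pO)}\le C\delta^\kappa$ such that
\begin{equation}\label{stab}
\sup_{x\in\Ob,\ |s|\le M}\big|a_2(x,s+\psi(x))+\Delta\psi(x)-a_1(x,s)\big|\le C|\log\delta|^{-\frac1{n+2}} .
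\end{equation}
The difference of the coefficients of $s^m$ in $a_1$ and $a_2$ obeys the same bound.
\end{theorem}

In particular, $\|\gamma_1-\gamma_2\|_{L^\infty}\le C|\log\delta|^{-1/(n+2)}$ for the Allen--Cahn equation. The constants do not deteriorate when $a_j$ or $g_0$ lies at a fold or a bifurcation point. A ball of $X$ has a finite $\delta$-net in $\Xt$, so finitely many noisy, unlabeled responses suffice for \eqref{hyp}. The hypothesis also holds if $a_1$ has a solution bounded by $M$ for each input in the ball, and the Cauchy data sets of the solutions bounded by $M$ are within Hausdorff distance $\delta$ in $\Xt\times L^1(\pO)$.

A logarithmic modulus is unavoidable already for linear equations \cite{Mandache}. We do not optimize the exponent, and our constants come from a compactness argument. We do not treat $n=2$ in Theorems \ref{thm2} and \ref{thm3}, nor stability for changing equations.

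\subsection{Related works and previous literature}
Recovery of $a(x,u)$ by linearization goes back to Isakov and Sylvester \cite{IS} and Isakov and Nachman \cite{IN}, under conditions that make \eqref{eq} uniquely solvable. Higher order linearization, introduced for waves in \cite{KLU} and for elliptic equations in \cite{FO,LLLS}, works on the branch of small solutions. The gauge \eqref{gauge} appears in \cite{Sun}, and Liimatainen and Lin \cite{LL} studied when the nonlinearity breaks it.

Several solutions are allowed by Imanuvilov and Yamamoto \cite{IY}, who use Cauchy data sets in the plane, and by Johansson, Nurminen and Salo \cite{JNS}. The latter determine $a$ up to gauge near a given solution from the Cauchy data of \emph{all} nearby solutions. Hidden-branch data need not contain such a set.

The closest work is the survey of Ren \cite{Ren}. It formulates the hidden-branch problem, and raises the questions of reconstruction from hysteresis measurements and of stability where the number of branches changes \cite[Sections 2.2 and 2.3]{Ren}. In \cite[Section 3.1.3]{Ren}, uniqueness is proved for the Allen--Cahn equation, assuming that all solutions over a common open set of inputs form finitely many continuous nondegenerate branches. The argument covers that set by finitely many closed sets and applies \cite{JNS}.

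Theorem \ref{thm1} removes these assumptions. Its proof combines Ren's covering idea with the generic nondegeneracy of solutions \cite{Smale,ST79,ST80}, and ends with a linearization argument of the kind used in \cite{JNS}. Theorems \ref{thm2} and \ref{thm3} are our main contributions, and to our knowledge no comparable results were available. The covering argument does not give them. In Theorem \ref{thm2} the hidden states form a continuum, and in Theorem \ref{thm3} a Baire argument would give no control on the size of the resulting ball.

For Theorem \ref{thm2} we use a transversality lemma of the type developed by Henry \cite[Chapter 5]{Henry}. Its hypothesis is supplied by Proposition \ref{rank}, an analogue for Schr\"odinger operators of the finite rank theorems for Toeplitz operators \cite{Luecking,AR}. For other results on identifying finitely many parameters from finitely many experiments, see \cite{Sontag,AS}. For Theorem \ref{thm3} we use Lemma \ref{pigeon}, which is in the spirit of the lower bounds for products of polynomials in \cite{BST}.

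Section \ref{sec2} describes the solution set of \eqref{eq}. Section \ref{sec3} recalls complex geometric optics solutions, and Section \ref{sec4} applies them to the linearized equation. The uniqueness results are proved in Section \ref{sec5} and the stability estimate in Section \ref{sec6}.

\section{Local structure of the solution set}\label{sec2}

The results of this section take the place of well-posedness. We begin with the linear equation.

Let $P:\Xt\to W^{2,p}(\Omega)$ be the harmonic extension. For a Lipschitz potential $q$, write $L_q=\Delta+q$ and
\[
H_q=\{v\in W^{2,p}(\Omega): L_qv=0,\ v|_{\pO}\in X\}.
\]
The operator $L_q:Y\to L^p(\Omega)$ is Fredholm of index zero, and its range is the annihilator of its kernel $N_q$. Green's formula gives
\begin{equation}\label{green0}
\int_\Omega\phi\,L_q(Ph)\,dx=-\int_{\pO}h\,\partial_\nu\phi\,dS,\qquad \phi\in N_q .
\end{equation}
Hence the traces of elements of $H_q$ form a subspace of finite codimension in $X$, and $H_q$ is infinite-dimensional. We call $q$ \emph{nondegenerate} if $N_q=0$, and then write $\Lambda_q$ for the Dirichlet-to-Neumann map.

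We shall use unique continuation for bounded potentials: a solution on a connected open set is zero if it vanishes on a nonempty open subset. By zero extension, a solution in $\Omega$ with zero Cauchy data is zero.

\begin{lemma}\label{values}
Let $q$ be nondegenerate. There are $c>0$ and unit vectors $h_1,\dots,h_N\in X$ such that the functions $v_\mu\in H_q$ with traces $h_\mu$ satisfy $\max_\mu|v_\mu(x)|\ge2c$ for all $x\in\Ob$.
\end{lemma}

\begin{proof}
By compactness of $\Ob$, it suffices to show that the elements of $H_q$ have no common zero $x_0$. Suppose they do. Let $G\in L^{p'}(\Omega)$ represent the functional $F\mapsto(L_q^{-1}F)(x_0)$ on $L^p(\Omega)$. For $\varphi\in C_c^\infty(\R^n)$ we have $\varphi-L_q^{-1}L_q\varphi\in H_q$, so
\[
\varphi(x_0)=\int_\Omega G\,L_q\varphi\,dx .
\]
After extending $G$ and $q$ by zero, this says $L_qG=\delta_{x_0}$ in $\R^n$. Elliptic regularity and unique continuation in the connected set $\R^n\setminus\{x_0\}$ give $G=0$ almost everywhere, a contradiction.
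\end{proof}

A solution $u$ of \eqref{eq} is \emph{nondegenerate} if the potential $\partial_sa(\cdot,u)$ is. Near such a solution, the implicit function theorem shows that the set of pairs $(g,u)$ solving \eqref{eq} is the graph of a $C^1$ map $g\mapsto u(g)$ on an open ball of $X$, all of whose values are nondegenerate. We call this map a \emph{branch}. The derivative $Du(g)h$ is the element of $H_{q(g)}$ with trace $h$, where $q(g)=\partial_sa(\cdot,u(g))$.

Apply Lemma \ref{values} to $q(g_*)$, for a point $g_*$ in the ball. Since $Du$ is continuous, the following holds for all small $\rho>0$:
\begin{equation}\label{lower}
\text{for each }x\in\Ob\text{ there is }\mu\text{ with }|(Du(g)h_\mu)(x)|\ge c\text{ whenever }\|g-g_*\|_X\le\rho .
\end{equation}
Integrating along the segment $g_*+th_\mu$, $|t|\le\rho$, we obtain
\begin{equation}\label{sweep}
\{u(g)(x):\|g-g_*\|_X\le\rho\}\supset[u(g_*)(x)-c\rho,\ u(g_*)(x)+c\rho],\qquad x\in\Ob .
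\end{equation}

\begin{lemma}\label{compact}
Let $a_k,a$ be admissible, with $a_k\to a$ locally uniformly, and let $g_k\to g$ in $\Xt$. If $u_k\in\mathcal S(a_k,g_k)$ and $\|u_k\|_{L^\infty}\le M$, then a subsequence converges in $W^{2,p}(\Omega)$ to some $u\in\mathcal S(a,g)$ with $\|u\|_{L^\infty}\le M$.
\end{lemma}

\begin{proof}
The functions $\Delta u_k$ are uniformly bounded, so $u_k$ is bounded in $W^{2,p}$ and has a uniformly convergent subsequence. Along it $\Delta u_k=-a_k(\cdot,u_k)$ converges uniformly, and the $W^{2,p}$ estimate for the Laplacian gives the claim.
\end{proof}

We recall the Sard--Smale theorem \cite{Smale} in parametric form; see \cite{ST79} and \cite[Chapter 5]{Henry}. In the rest of this section $E,Z,W$ are real Banach spaces, $E$ is separable, and $U\subset X\times E$ is open, with points $z=(g,y)$.

\begin{theorem}[Smale]\label{smale}
Let $\Xi:U\to Z$ be $C^1$. Suppose that at every zero of $\Xi$, the derivative $D\Xi$ is surjective and $D_y\Xi$ is Fredholm of index at most zero. Then the set of $g\in X$ such that $D_y\Xi$ fails to be surjective at some zero $(g,y)$ is meager.
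\end{theorem}

An input $g\in X$ is \emph{regular} for $a$ if every element of $\mathcal S(a,g)$ is nondegenerate.

\begin{lemma}\label{regular}
For each admissible $a$, the inputs that are not regular form a meager subset of $X$.
\end{lemma}

\begin{proof}
Let $\Xi(g,w)=\Delta w+a(\cdot,Pg+w)$, a $C^1$ map $X\times Y\to L^p(\Omega)$. Its derivative is $(h,\dot w)\mapsto L_q(Ph+\dot w)$ with $q=\partial_sa(\cdot,Pg+w)$, so $D_w\Xi=L_q$ has index zero. The range of $D\Xi$ contains $L_qY$ and is therefore closed. A function annihilating it lies in $N_q$ and, by \eqref{green0}, has zero Cauchy data. It is thus zero, $D\Xi$ is surjective, and Theorem \ref{smale} applies.
\end{proof}

The next lemma handles continuous hidden parameters. It says that finitely many of them cannot satisfy infinitely many independent constraints, except over a negligible set of inputs.

\begin{lemma}\label{constraints}
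Let $\Phi:U\to Z$ and $\Psi:U\to W$ be $C^1$, with $D_y\Phi$ Fredholm at every point. Let $\mathcal B$ be the set of common zeros $z$ of $\Phi$ and $\Psi$ at which the restriction of $D\Psi(z)$ to $\ker D\Phi(z)$ has infinite rank. Then the projection of $\mathcal B$ to $X$ is meager, and it is null for every Gaussian measure with full support.
\end{lemma}

\begin{proof}
Since $X\times E$ is separable, it is enough to work near a point $z_0\in\mathcal B$. The space $Z_0=\ran D\Phi(z_0)$ contains $\ran D_y\Phi(z_0)$, so it is closed and has finite codimension. Let $\Pi:Z\to Z_0$ be a bounded projection, and let $\iota$ be the index of $D_y\Phi(z_0):E\to Z_0$. Fix an integer $N>\max(\iota,0)$. By the rank assumption and the Hahn--Banach theorem, there is a bounded linear map $\ell:W\to\R^N$ such that $\ell D\Psi(z_0)$ maps $\ker D\Phi(z_0)$ onto $\R^N$. Set
\[
\Xi=(\Pi\Phi,\ell\Psi):U\to Z_0\times\R^N .
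\]
Then $\Xi$ vanishes on $\mathcal B$, the derivative $D\Xi(z_0)$ is surjective, and $D_y\Xi(z_0)$ is Fredholm of index $\iota-N<0$. The last two properties persist in an open neighborhood $U_0$ of $z_0$. There $D_y\Xi$ is never surjective, so the projection $A$ of $\Xi^{-1}(0)\cap U_0$ to $X$ is meager by Theorem \ref{smale}.

Now let $\lambda$ be a Gaussian measure with full support, so that its Cameron--Martin space is dense in $X$. As the cokernel of $D_y\Xi(z_0)$ is finite-dimensional, this space has a finite-dimensional subspace $V$ such that $D\Xi(z_0)$ is surjective on $V\times E$. Shrink $U_0$ so that this holds throughout $U_0$. For each $g\in X$, the zeros of $\Xi$ in $U_0\cap((g+V)\times E)$ form a separable $C^1$ manifold of dimension $\dim V+\iota-N<\dim V$, or the empty set. Hence $A$ meets every coset of $V$ in a Lebesgue null set. The set $A$ is Souslin, hence $\lambda$-measurable. Also, $\lambda$ is the law of a sum of two independent random vectors, one of which has a density on $V$; see \cite{Bogachev}. Fubini's theorem gives $\lambda(A)=0$.
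\end{proof}

\section{Complex geometric optics}\label{sec3}

Here and in Section \ref{sec4} we take $n\ge3$. We recall the solutions of Sylvester and Uhlmann and compute the products that we need.

\begin{lemma}[\cite{SU}]\label{cgo}
For $M>0$ there are $\tau_0\ge1$ and $C>0$, depending only on $\Omega$ and $M$, with the following property. If $\|q\|_\Lip\le M$, $\zeta\in\C^n$, $\zeta\cdot\zeta=0$ and $|\zeta|\ge\tau_0$, then $L_qv=0$ has a complex solution $v=e^{\zeta\cdot x}(1+b)$ with
\[
\|b\|_{L^2(\Omega)}\le C|\zeta|^{-1},\qquad \|v\|_{C^2(\Ob)}\le e^{C|\zeta|}.
\]
\end{lemma}

The first estimate is the standard one, applied to a Lipschitz extension of $q$ to a ball containing $\Ob$. The second follows from it by interior Schauder estimates. Since $q$ is real, the real and imaginary parts of $v$ belong to $H_q$.

Let $\|q_1\|_\Lip,\|q_2\|_\Lip\le M$. Let $Q$ be the extension of $q_1-q_2$ by zero, and put $\widehat Q(\xi)=\int Qe^{-i\xi\cdot x}dx$. For mutually orthogonal $e,\eta,\xi\in\R^n$ with $|e|=|\eta|=1$, and for $\tau\ge\max(\tau_0,|\xi|)$, set
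\[
\sigma=\sqrt{\tau^2-|\xi|^2/4},\qquad \zeta^\pm=\pm\tau e+i\Big(-\frac\xi2\pm\sigma\eta\Big).
\]
Then $\zeta^\pm\cdot\zeta^\pm=0$ and $|\zeta^\pm|=\sqrt2\,\tau$. Let $v^+_{\xi,\eta}$ be the solution for $q_1$ and $\zeta^+$, and $v^-_{\xi,\eta}$ the solution for $q_2$ and $\zeta^-$. If $(\xi',\eta')$ is a second pair with the same $e$ and $\tau$, the real exponentials in the product cancel, and
\begin{equation}\label{product}
\int_\Omega Q\,v^+_{\xi,\eta}v^-_{\xi',\eta'}\,dx=\widehat Q\Big(\frac{\xi+\xi'}2-\sigma\eta+\sigma'\eta'\Big)+O(\tau^{-1}).
\end{equation}
The implied constant depends only on $\Omega$ and $M$.

\section{Recovery of the potential in the linearized equation}\label{sec4}

We now show that the linearized data determine the potential even after finitely many directions have been lost. For Lipschitz potentials $q_1,q_2$, possibly degenerate, let
\[
\mathcal K=\{(v_1,v_2)\in H_{q_1}\times H_{q_2}: v_1=v_2\text{ on }\pO\},\qquad T(v_1,v_2)=\partial_\nu(v_1-v_2).
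\]
For $(v_1,v_2)\in\mathcal K$ we have $L_{q_2}(v_1-v_2)=-Qv_1$. Green's formula therefore gives
\begin{equation}\label{green}
\int_\Omega Q\,v_1w\,dx=-\int_{\pO}w\,T(v_1,v_2)\,dS,\qquad w\in H_{q_2}.
\end{equation}

\begin{proposition}\label{rank}
If $T$ has finite rank on $\mathcal K$, then $q_1=q_2$.
\end{proposition}

\begin{proof}
The first projection maps $\mathcal K$ onto a subspace of finite codimension in $H_{q_1}$, and $\ker T$ has finite codimension in $\mathcal K$. So the first projection of $\ker T$ has finite codimension, say $k$, in $H_{q_1}$. By \eqref{green}, the form $\int_\Omega Qvw\,dx$ vanishes for $v$ in this subspace and all $w\in H_{q_2}$. It follows that
\begin{equation}\label{det}
\det\Big(\int_\Omega Q\,v_iw_l\,dx\Big)_{i,l=0}^k=0
\end{equation}
for all $v_i$ and $w_l$ in the complexifications of $H_{q_1}$ and $H_{q_2}$.

Suppose that $Q\ne0$. Choose a two-dimensional subspace of $\R^n$ containing a point where $\widehat Q\ne0$. By continuity it contains pairwise nonparallel vectors $\xi_0,\dots,\xi_k\ne0$ with $\widehat Q(\xi_i)\ne0$. Let $\eta_i$ be a unit vector in this plane orthogonal to $\xi_i$; these vectors are distinct. Let $e$ be a unit vector orthogonal to the plane.

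Insert $v_i=v^+_{\xi_i,\eta_i}$ and $w_l=v^-_{\xi_l,\eta_l}$ into \eqref{det} and let $\tau\to\infty$. By \eqref{product}, the diagonal entries tend to $\widehat Q(\xi_i)$. For $i\ne l$, the argument of $\widehat Q$ in \eqref{product} is $\tau(\eta_l-\eta_i)+O(1)$, so the entry tends to zero by the Riemann--Lebesgue lemma. The determinant therefore tends to $\prod_i\widehat Q(\xi_i)\ne0$, contradicting \eqref{det}.
\end{proof}

We also need Alessandrini's stability estimate \cite{Alessandrini}. We include the proof in our norms.

\begin{proposition}\label{linstab}
Let $q_1,q_2$ be nondegenerate with $\|q_j\|_\Lip\le M$. If $\|\Lambda_{q_1}-\Lambda_{q_2}\|_{X\to L^1(\pO)}\le\delta<1/2$, then
\[
\|q_1-q_2\|_{L^\infty}\le C|\log\delta|^{-\frac1{n+2}},
\]
where $C$ depends only on $\Omega$ and $M$.
\end{proposition}

\begin{proof}
We may assume that $\delta$ is small. Lemma \ref{cgo}, \eqref{product} and \eqref{green} give
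\[
|\widehat Q(\xi)|\le C(\tau^{-1}+e^{C\tau}\delta),\qquad |\xi|\le\tau,\quad\tau\ge\tau_0 .
\]
Also $|\widehat Q|\le C$ everywhere. For small $\varrho>0$, there is a ball $B(x_1,\varrho)\subset\Omega$ whose center is within $C\varrho$ of a maximum point of $|q_1-q_2|$. Let $\chi\ge0$ be a smooth function supported in the unit ball, with integral one. Testing $Q$ against $\varrho^{-n}\chi((x-x_1)/\varrho)$, we find
\[
\|Q\|_{L^\infty}\le C\varrho+C\int|\widehat Q(\xi)||\widehat\chi(\varrho\xi)|\,d\xi
\le C\varrho+C\varrho^{-n}\big(\tau^{-1}+e^{C\tau}\delta+(\varrho\tau)^{-1}\big).
\]
With $\varrho=\tau^{-1/(n+2)}$, the right side is at most $C\tau^{-1/(n+2)}+Ce^{C'\tau}\delta$. Take $\tau=|\log\delta|/(2C')$.
\end{proof}

\section{Proofs of the uniqueness results}\label{sec5}

Theorem \ref{thm1} reduces to the case of two fixed branches, which can be linearized. In Theorem \ref{thm2} no such reduction is available, and we linearize the constraints instead.

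\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1: the exceptional set.}
By separability, the nondegenerate solutions for $a_j$ with inputs in $X$ lie on countably many branches $u_{j,i}$, defined on open balls $B_{j,i}$. For each pair $(i,l)$, consider the sets
\begin{align*}
C_{il}&=\{g\in B_{1,i}\cap B_{2,l}:\ \partial_\nu u_{1,i}(g)=\partial_\nu u_{2,l}(g)\},\\
C'_{il}&=\{g\in B_{1,i}\cap B_{2,l}:\ J_{a_1}(u_{1,i}(g))=J_{a_2}(u_{2,l}(g))\}.
\end{align*}
Both are closed in $B_{1,i}\cap B_{2,l}$, so $C_{il}\setminus\operatorname{int}C_{il}$ and $C'_{il}\setminus\operatorname{int}C'_{il}$ are nowhere dense. Let $\mathcal E$ be the union of all these nowhere dense sets and of the inputs that fail to be regular for $a_1$ or $a_2$. By Lemma \ref{regular}, $\mathcal E$ is meager.

\textbf{Step 2: linearization.}
Let $g_*\notin\mathcal E$, and let $u_j\in\mathcal S(a_j,g_*)$ match. Both solutions are nondegenerate, so they lie on branches $u_1(g)=u_{1,i}(g)$ and $u_2(g)=u_{2,l}(g)$. Moreover, $g_*$ is an interior point of $C_{il}$ or $C'_{il}$. Integration by parts gives
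\[
\frac d{dt}\Big|_{t=0}J_{a_j}(u_j(g+th))=\int_{\pO}h\,\partial_\nu u_j(g)\,dS .
\]
So in both cases $\partial_\nu u_1(g)=\partial_\nu u_2(g)$ for all $g$ in a ball $B$ centered at $g_*$.

Differentiating this identity, we get $\Lambda_{q_1(g)}=\Lambda_{q_2(g)}$ on $X$, where $q_j(g)=\partial_sa_j(\cdot,u_j(g))$. By density the two maps agree on $H^{1/2}(\pO)$. The Dirichlet-to-Neumann map determines a bounded nondegenerate potential, by \cite{SU} for $n\ge3$ and by \cite{Bukhgeim,BIY} for $n=2$. Hence $q_1(g)=q_2(g)$ for $g\in B$.

\textbf{Step 3: the gauge.}
It follows that $Du_1(g)=Du_2(g)$ on $B$. Thus $u_2(g)-u_1(g)$ is the fixed function $\psi=u_2-u_1$, which has zero Cauchy data. Subtracting the two equations gives
\[
a_2(x,u_1(g)(x)+\psi(x))=a_1(x,u_1(g)(x))-\Delta\psi(x),\qquad g\in B .
\]
Here $\Delta\psi=a_1(\cdot,u_1)-a_2(\cdot,u_2)$ is continuous, so this holds at every $x\in\Ob$. The conclusion follows from \eqref{sweep}.
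\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\textbf{Case i.} Pick $g\in\mathcal G\setminus\mathcal E$. Theorem \ref{thm1} gives \eqref{gauge} on an interval of values of $s$ for each $x$, and analyticity extends it to all $s$.

\textbf{Case ii.} Let $g$ belong to the open set in which $\mathcal G$ is dense, and take $g_k\in\mathcal G$ with $g_k\to g$. Pass to a subsequence along which the same kind of match occurs. Neumann traces and energies are continuous on $W^{2,p}(\Omega)$, so Lemma \ref{compact} yields matching solutions with input $g$. A nonempty open set is not meager, and Case i applies.

Finally, suppose that $a_1(\cdot,0)=a_2(\cdot,0)$. Setting $s=0$ in \eqref{gauge} gives
\[
\Delta\psi+a_2(x,\psi)-a_2(x,0)=0 .
\]
This is a linear equation for $\psi$ with a bounded potential, and $\psi$ has zero Cauchy data. Hence $\psi=0$ and $a_1=a_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
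The class $\mathcal A$ contains countably many pairs of families. It therefore suffices to treat two families $a_j(x,s;\theta_j)$, $\theta_j\in\Theta_j$, which may coincide. Write
\[
z=(g,y),\qquad y=(w_1,w_2,\theta_1,\theta_2)\in Y\times Y\times\Theta_1\times\Theta_2,\qquad u_j=Pg+w_j,
\]
and define
\begin{align*}
\Phi(z)&=\big(\Delta w_j+a_j(\cdot,u_j;\theta_j)\big)_{j=1,2}\in L^p(\Omega)^2,\\
\Psi_0(z)&=\partial_\nu(w_1-w_2)\in C(\pO),\\
\Psi_k(z)&=\partial_s^ka_1(\cdot,u_1;\theta_1)-\partial_s^ka_2(\cdot,u_2;\theta_2)\in C(\Ob),\qquad k\ge1 .
\end{align*}
These maps are $C^1$. With $q_j=\partial_sa_j(\cdot,u_j;\theta_j)$, the operator $D_y\Phi$ is $L_{q_1}\oplus L_{q_2}$ extended to finitely many further variables, so it is Fredholm. Let $\mathcal B_k$ be the set given by Lemma \ref{constraints} for the pair $(\Phi,\Psi_k)$. Let $\mathcal E$ be the union of the projections of all $\mathcal B_k$, $k\ge0$. It is meager and Gaussian null.

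Suppose that $g\notin\mathcal E$, $\Phi(z)=0$ and $\Psi_0(z)=0$. We must show that $\Psi_k(z)=0$ for all $k\ge1$. For $(v_1,v_2)\in\mathcal K$ with common trace $h$, the vector
\[
\dot z=(h,\ v_1-Ph,\ v_2-Ph,\ 0,\ 0)
\]
lies in $\ker D\Phi(z)$, and $D\Psi_0(z)\dot z=T(v_1,v_2)$. Since $z\notin\mathcal B_0$, the map $T$ has finite rank. Proposition \ref{rank} gives $q_1=q_2=:q$, that is, $\Psi_1(z)=0$.

Assume now that $\Psi_k(z)=0$ for some $k\ge1$. For $v\in H_q$ we have $(v,v)\in\mathcal K$, and the corresponding vector $\dot z$ satisfies
\[
D\Psi_k(z)\dot z=\Psi_{k+1}(z)\,v .
\]
Since $z\notin\mathcal B_k$, multiplication by $\Psi_{k+1}(z)$ has finite rank on $H_q$. If this continuous function were nonzero on an open set, the multiplication would be injective on $H_q$ by unique continuation. That is impossible, because $H_q$ is infinite-dimensional. Hence $\Psi_{k+1}(z)=0$, and \eqref{jets} follows by induction.

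Finally, let $\psi=u_2-u_1$. The function $s\mapsto a_2(x,s+\psi(x))+\Delta\psi(x)-a_1(x,s)$ vanishes at $s=u_1(x)$ by the equations, and all its derivatives vanish there by \eqref{jets}. In the analytic case it is therefore zero.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

The proof has three parts. We first find an input near which all bounded solutions lie on finitely many holomorphic branches. Next we show that one pair of branches gives nearly equal responses on a ball of fixed radius. We then linearize along that pair.

The second part rests on the following lemma. We write $X_\C=C^2(\pO;\C)$, with a norm that extends that of $X$ and is invariant under conjugation.

\begin{lemma}\label{pigeon}
For each $K\ge1$ there are $\rho,\kappa\in(0,1)$, depending only on $K$, with the following property. Let $f_1,\dots,f_K$ be holomorphic maps from the open unit ball of $X_\C$ to a complex Banach space, with $\|f_i\|\le1$. Let $0<\delta<1$, and suppose that $\min_i\|f_i(h)\|\le\delta$ for every real $h$ in the ball. Then there is an index $i$ such that
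\[
\|f_i(h)\|\le\delta^\kappa\qquad\text{for all }h\in X_\C\text{ with }\|h\|\le\rho .
\]
\end{lemma}

\begin{proof}
Fix distinct points $t_1,\dots,t_K$ in the half-disc $D_+=\{|t|<1,\ \operatorname{Im}t>0\}$. Let $\ell_i$ be the polynomial of degree $2K-1$ that equals one at $t_i$ and vanishes at the other points among $t_1,\bar t_1,\dots,t_K,\bar t_K$. Put $\ell_i^*(t)=\overline{\ell_i(\bar t)}$, and choose $\rho\in(0,1)$ so that
\[
\rho\sum_i(|\ell_i(t)|+|\ell_i^*(t)|)\le\tfrac12\qquad\text{for }|t|\le1 .
\]
The harmonic measure of $D_+$ at each $t_i$ has a density on $[-\frac12,\frac12]$ that is bounded below by some $c_K\in(0,1)$. Set $\kappa=c_K/K$.

Suppose that the conclusion fails. Then for each $i$ there is $h_i$ with $\|h_i\|\le\rho$ and $\|f_i(h_i)\|>\delta^\kappa$. The polynomial curve
\[
\Gamma(t)=\sum_i\big(\ell_i(t)h_i+\ell_i^*(t)\overline{h_i}\big)
\]
is real for real $t$. It satisfies $\Gamma(t_i)=h_i$, and $\|\Gamma(t)\|\le\frac12$ for $|t|\le1$. The closed sets
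\[
E_i=\{t\in[-\tfrac12,\tfrac12]:\|f_i(\Gamma(t))\|\le\delta\}
\]
cover the interval, so one of them has length at least $1/K$. For that $i$, the function $\log\|f_i\circ\Gamma\|$ is subharmonic near $\overline{D_+}$, nonpositive on $\overline{D_+}$, and at most $\log\delta$ on $E_i$. Hence
\[
\log\|f_i(h_i)\|\le\frac{c_K}K\log\delta=\kappa\log\delta,
\]
which contradicts the choice of $h_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Identify a polynomial nonlinearity with its coefficients in $C(\Ob)^{m+1}$. The set $\mathcal P$ is compact in this space. It is therefore enough to prove the theorem for $(a_1,a_2)$ in a neighborhood of a fixed pair $(a_1^*,a_2^*)\in\mathcal P\times\mathcal P$, with constants depending on that pair. A finite subcover then gives uniform constants.

\textbf{Step 1: finitely many holomorphic branches.}
By Lemma \ref{regular}, there is $g_*\in X$ with $\|g_*-g_0\|_X<r/2$ that is regular for both $a_1^*$ and $a_2^*$. The elements of $\mathcal S(a_j^*,g_*)$ with $\|u\|_{L^\infty}\le M$ are isolated, and by Lemma \ref{compact} they form a compact set. So there are finitely many of them, say $u^*_{j,1},\dots,u^*_{j,K_j}$.

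The map $(a,g,w)\mapsto\Delta w+a(\cdot,Pg+w)$ is a continuous polynomial on the complexification of $C(\Ob)^{m+1}\times\Xt\times Y$. The holomorphic implicit function theorem gives $R>0$ and bounded holomorphic maps
\[
(a,g)\mapsto u_{j,i}(a,g)\in W^{2,p}(\Omega;\C),\qquad \|a-a_j^*\|<2R,\quad\|g-g_*\|_{\Xt}<2R,
\]
with $u_{j,i}(a_j^*,g_*)=u^*_{j,i}$. They solve \eqref{eq}, are real for real $(a,g)$, and give the only solution in a fixed neighborhood of $u^*_{j,i}$. After decreasing $R$, the following statements hold for $a\in\mathcal P$ and real $g$ with $\|a-a_j^*\|<R$ and $\|g-g_*\|_{\Xt}<R$.
\begin{enumerate}
\item[(a)] Every $u\in\mathcal S(a,g)$ with $\|u\|_{L^\infty}\le M$ is one of the $u_{j,i}(a,g)$.
\item[(b)] The linearized operators $Y\to L^p(\Omega)$ at the $u_{j,i}(a,g)$ have uniformly bounded inverses, and $u_{j,i}$ is uniformly Lipschitz in $g\in\Xt$.
\item[(c)] The lower bound \eqref{lower} holds for each $u_{j,i}(a,\cdot)$ on this set of inputs, with $c$ and $h_\mu$ independent of $a$.
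\end{enumerate}
Indeed, if (a) failed for arbitrarily small $R$, Lemma \ref{compact} would produce a solution for $(a_j^*,g_*)$ that is bounded by $M$ and is not on our list. Statement (b) follows from continuity and Cauchy's estimates. Statement (c) follows from Lemma \ref{values} and the continuity of $D_gu_{j,i}$ in $(a,g)$.

\textbf{Step 2: selection of one pair.}
Let $a_j\in\mathcal P$ with $\|a_j-a_j^*\|<R$, and let $\delta<R/2$. Choose $R'\le r/2$ such that $\|h\|_{X_\C}\le R'$ implies $\|h\|_{\Xt}\le R/2$. On the ball of radius $R'$ in $X_\C$, define the uniformly bounded holomorphic maps
\[
f_{il}(h)=\partial_\nu u_{1,i}(a_1,g_*+h)-\partial_\nu u_{2,l}(a_2,g_*+h)\in L^1(\pO;\C).
\]
For real $h$ in this ball, apply \eqref{hyp} with $g=g_*+h$. By (a), the two solutions it provides lie on our branches; in particular $K_1,K_2\ge1$. By (b),
\[
\min_{i,l}\|f_{il}(h)\|_{L^1}\le C\delta .
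\]
We rescale and apply Lemma \ref{pigeon} with $K=K_1K_2$. For small $\delta$ this gives a pair $(i,l)$ such that $\|f_{il}\|_{L^1}\le C\delta^\kappa$ on a complex ball of radius $2\rho$. Here $\rho$ and $\kappa$ do not depend on $a_1,a_2$ or $\delta$. Cauchy's estimates then yield
\begin{equation}\label{close}
\|f_{il}(h)\|_{L^1}+\|Df_{il}(h)\|_{X\to L^1}\le C\delta^\kappa,\qquad h\in X,\quad\|h\|_X\le\rho .
\end{equation}

\textbf{Step 3: linearization along the pair.}
For real $h$ with $\|h\|_X\le\rho$, write
\[
u_1^h=u_{1,i}(a_1,g_*+h),\qquad u_2^h=u_{2,l}(a_2,g_*+h),\qquad q_j^h=\partial_sa_j(\cdot,u_j^h).
\]
The potentials $q_j^h$ are nondegenerate and uniformly bounded in the Lipschitz norm, and $Df_{il}(h)=\Lambda_{q_1^h}-\Lambda_{q_2^h}$. From \eqref{close} and Proposition \ref{linstab} we obtain
\begin{equation}\label{qclose}
\|q_1^h-q_2^h\|_{L^\infty}\le C\omega,\qquad \omega=|\log\delta|^{-\frac1{n+2}} .
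\end{equation}
Let $v_j$ be the derivative of $u_j^h$ in a unit direction of $X$. Then $v_2-v_1\in Y$ and
\[
L_{q_2^h}(v_2-v_1)=(q_1^h-q_2^h)v_1 .
\]
By (b) and \eqref{qclose}, $\|v_2-v_1\|_{L^\infty}\le C\omega$.

Set $\psi=u_2^0-u_1^0\in Y$. It is bounded in $W^{2,p}$, and $\|\partial_\nu\psi\|_{L^1}\le C\delta^\kappa$ by \eqref{close}. Integrating along the segment from $0$ to $h$ gives $\|u_2^h-u_1^h-\psi\|_{L^\infty}\le C\omega$. Together with \eqref{qclose}, this shows that the polynomial
\[
d_x(s)=a_2(x,s+\psi(x))+\Delta\psi(x)-a_1(x,s)
\]
satisfies
\[
|d_x'(u_1^h(x))|\le C\omega,\qquad x\in\Ob,\quad\|h\|_X\le\rho .
\]
By (c) and \eqref{sweep}, the values $u_1^h(x)$ fill an interval of length at least $2c\rho$, contained in a fixed bounded set. Since $d_x'$ has degree at most $m-1$, all its coefficients are bounded by $C\omega$. The equations for $u_1^0$ and $u_2^0$ give $d_x(u_1^0(x))=0$, so the same bound holds for the coefficients of $d_x$. This proves \eqref{stab}. The coefficient of $s^m$ in $d_x$ is the difference of the corresponding coefficients of $a_2$ and $a_1$, which gives the last assertion.
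\end{proof}

\end{document}
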